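\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tg}{\tilde g}
\newcommand{\tom}{\tilde\omega}
\newcommand{\cR}{\mathcal R}

\title[Ricci curvature of compact Hermitian surfaces]{Ricci curvature of compact Hermitian surfaces: rigidity and flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact Hermitian surface whose complexified Riemannian Ricci curvature is a $(1,1)$ form is globally conformally K\"ahler. No condition on the scalar curvature or on the sign of the Ricci curvature is needed. If the Ricci curvature is also non-positive, the metric itself is K\"ahler. Both statements hold for locally conformally K\"ahler manifolds of any dimension. In the opposite direction, we prove that every compact complex manifold of dimension at least two carries a Hermitian metric with negative Riemannian Ricci curvature.
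\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hermitian metric belongs to two geometries. Its Levi-Civita curvature is defined without reference to the complex structure, and its torsion measures how far it is from being K\"ahler. On a compact manifold the two interact, and a Riemannian hypothesis can restrict the underlying complex manifold. We study this interaction for the Ricci tensor.

\begin{problem}\label{problem}
Let $(M,g)$ be a compact Riemannian manifold with a compatible complex structure $J$. Which conditions on $\Ric(g)$ force $(M,J)$ to admit a K\"ahler metric, and which force $g$ to be one?
\end{problem}

Building on Derdzi\'nski \cite{Der83}, LeBrun \cite{LeB97} showed that an Einstein Hermitian metric on a compact complex surface is conformally K\"ahler, and is K\"ahler if the Einstein constant is non-positive. The Ricci tensor of such a metric is \emph{$J$-invariant}: $\Ric(J\cdot,J\cdot)=\Ric$. Equivalently, the complexified Ricci curvature is a $(1,1)$ form. Using Chern number identities, X.~Yang recently weakened the Einstein condition as follows.

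\begin{thm}[{\cite[Theorem 1.3]{Yang25}}]\label{yang}
Let $(M,g,J)$ be a compact Hermitian surface. Suppose that
\begin{enumerate}
\item the scalar curvature of $g$ is constant;
\item $\Ric(g)\le 0$;
\item $\Ric(g)$ is $J$-invariant.
\end{enumerate}
Then $(M,J)$ admits a K\"ahler metric.
\end{thm}

Our first main result removes both (1) and (2), and describes the metric. A real function $f$ on a K\"ahler manifold is a \emph{Killing potential} if $J\grad f$ is a Killing field; constants are allowed.

\begin{thm}\label{main}
A compact Hermitian surface $(M,g,J)$ has $J$-invariant Ricci curvature if and only if $g=f^{-2}\tg$, where $\tg$ is a K\"ahler metric on $(M,J)$ and $f>0$ is a Killing potential of $\tg$. In particular, condition \textup{(3)} alone implies that $M$ is a K\"ahler surface.
\end{thm}

Apostolov and Gauduchon \cite{AG97} proved that these metrics are locally conformally K\"ahler, which gives the above description when $b_1(M)$ is even. For odd $b_1(M)$ no example was known (see \cite[\S10.1]{Dam06}). That case had been excluded under additional hypotheses: by Mu\v skarov \cite{Mus01} for locally homogeneous metrics, by LeBrun \cite{LeB15} for strongly Hermitian solutions of the Einstein--Maxwell equations, and by Theorem \ref{yang}. The new content of Theorem \ref{main} is that it never occurs. Combined with Bochner's theorem, this gives a stronger conclusion than Theorem \ref{yang} without hypothesis (1).

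\begin{cor}\label{cor}
If a compact Hermitian surface $(M,g,J)$ has $J$-invariant, non-positive Ricci curvature, then $g$ is a K\"ahler metric.
\end{cor}

This also removes the Gauduchon hypothesis from \cite[Theorem 1.7]{Yang25}. The proof of Theorem \ref{main} rests on an identity that expresses the volume as a sum over the zeros of the Lee form (Theorem \ref{volume}). A different argument works in every dimension.

\begin{thm}\label{lck}
Let $(M,g,J)$ be a compact locally conformally K\"ahler manifold of complex dimension $n\ge2$ with $J$-invariant Ricci curvature. Then $g=f^{-2}\tg$ for a K\"ahler metric $\tg$ on $M$ and a Killing potential $f>0$. If moreover $\Ric(g)\le0$, then $g$ is K\"ahler.
\end{thm}

For Einstein metrics this is due to Madani, Moroianu and Pilca \cite{MMP20}. Zeros of the Lee form and an associated Killing field are also used, under a different curvature hypothesis, in the recent preprint \cite{Mix26}. For $n\ge3$ the locally conformally K\"ahler assumption is necessary (Example \ref{tori}).

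It remains to ask whether (3) can be dropped. Inoue surfaces show that (1) and (2) together are not enough (Example \ref{inoue}). One might still expect strictly negative Ricci curvature to restrict the complex structure. Our second main result shows that it imposes no restriction at all.

\begin{thm}\label{negative}
Every compact complex manifold of complex dimension $n\geq 2$ admits a Hermitian metric $g$ with $\Ric(g)<0$.
\end{thm}

This is the Hermitian version of the existence theorems of Gao--Yau \cite{GY86} and Lohkamp \cite{Loh94}, whose constructions do not preserve compatibility with a given complex structure. From their work we take the strategy of spreading negative curvature out of a hyperbolic building block, in Lohkamp's case by conformal deformations. Our block is a product of thrice-punctured spheres, and the main step is the collar construction of Lemma \ref{collar}.

\section{Background materials}

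Manifolds are connected, $n\geq 2$ is the complex dimension, and $q=2n-2$. We write
\[
\omega=g(J\cdot,\cdot),\qquad \omega^{[k]}=\omega^k/k!,\qquad d^cu=-du\circ J,\qquad \Delta=\mathrm{tr}\,\nabla^2 .
\]
The conformal change formula \cite[1.159]{Bes87} reads
\begin{equation}\label{conf}
\cR_g(u):=-\Ric(e^{2u}g)=-\Ric(g)+q\nabla^2u+(\Delta u)g+q\left(|du|^2g-du\otimes du\right).
\end{equation}
The last term is non-negative. Taking $u=-\log f$ gives
\begin{equation}\label{conf2}
\Ric(f^{-2}\tg)=\Ric(\tg)+qf^{-1}\tilde\nabla^2f+(\text{function})\cdot\tg .
\end{equation}
Hence, if $\tg$ is K\"ahler, $\Ric(f^{-2}\tg)$ is $J$-invariant exactly when $\tilde\nabla^2f$ is, that is, when $f$ is a Killing potential. In that case $\grad_{\tg}f$ is real holomorphic.

A Hermitian metric is \emph{locally conformally K\"ahler} (lcK) if $d\omega=-2\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee form}. It is globally conformally K\"ahler exactly when $\theta$ is exact. We use the following consequence of the Riemannian Goldberg--Sachs theorem.

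\begin{thm}[Apostolov--Gauduchon \cite{AG97}]\label{AG}
A compact Hermitian surface with $J$-invariant Ricci curvature is lcK.
\end{thm}

\section{Zeros of the Lee form}\label{zeros}

In Sections \ref{zeros}--\ref{higher}, $(M,g,J)$ is a compact lcK manifold with $J$-invariant Ricci curvature. On the universal cover $\tM$ write $\theta=d\log f$ with $f>0$. Then $\tg=f^2g$ is K\"ahler, with K\"ahler form $\tom=f^2\omega$, and $f$ is a Killing potential by \eqref{conf2}. Each deck transformation $\gamma$ satisfies $\gamma^*f=c_\gamma f$ for a constant $c_\gamma>0$.

A form has \emph{weight $k$} if each $\gamma^*$ multiplies it by $c_\gamma^k$. Forms of weight $0$ descend to $M$. Unless otherwise indicated, norms are taken with respect to $g$. Set
\[
X=\grad_{\tg}f=f^{-1}\theta^\sharp,\qquad K=JX .
\]
The flow of $K$ preserves $J$, $f$, $\tg$ and $g$, and
\begin{equation}\label{basic}
Xf=|\theta|^2,\qquad \iota_K\tom=-df,\qquad \mathcal L_X\tom=dd^cf .
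\end{equation}
Let $Z$ be the zero set of $\theta$, in $M$ or in $\tM$. Outside $Z$ put $\eta=d^cf/|\theta|^2$. The forms $f,\eta,\tom$ have weights $1,1,2$, and
\begin{equation}\label{eta}
\eta(K)=1,\qquad \mathcal L_K\eta=0,\qquad \iota_Kd\eta=0,\qquad \tom-df\wedge\eta\ge0 .
\end{equation}
The last form is the component of $\tom$ orthogonal to $X$ and $K$. We shall often use that, outside $Z$, a form of top degree is determined by its contraction with $K$.

Suppose $\theta\not\equiv0$. The zero set of the Killing field $K$ is a submanifold with tangent space $\ker\tilde\nabla K=\ker\tilde\nabla^2f$. Thus $f$ is a Morse--Bott function. Its indices and coindices are even, because its Hessian is $J$-invariant. In $M$, the set $Z$ has finitely many components, and $|\theta|$ is comparable to the distance from $Z$ near $Z$.

Let $u=\pm\log f$, and consider a trajectory of $-\grad_gu$ on $\tM$. We claim:
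\begin{equation}\label{converge}
\text{if $u$ is bounded below along the trajectory, it converges to a point of $Z$.}
\end{equation}
Indeed, $|\theta|^2$ is then integrable along it and has bounded derivative, so $|\theta|\to0$. Its projection to $M$ therefore stays eventually in a small tubular neighborhood of one component of $Z$, where the Morse--Bott property gives convergence. By the stable manifold theorem, the points converging to a component of index $k$ lie in a countable union of submanifolds of codimension $k$.

The next lemma adapts a familiar argument for moment maps; compare \cite{Ati82,McD88}.

\begin{lemma}\label{saddle}
If $\theta$ is not exact, every component of $Z$ has index at least $2$ and coindex at least $2$.
\end{lemma}

\begin{proof}
Otherwise one of the functions $u=\pm\log f$ has a critical component $Z_0\subset\tM$ of index $0$. Let $U$ be the set of points whose descending trajectories converge to $Z_0$. It is open, non-empty and invariant, and $u\ge u(Z_0)$ on $\overline U$.

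By \eqref{converge}, the trajectory of any $x\in\partial U$ converges to a critical component. This component cannot have index $0$, since the basins of such components are open and pairwise disjoint. So the closed set $\partial U$ lies in a countable union of submanifolds of codimension at least $2$, and $\tM\setminus\partial U$ is connected. As $U$ is open and closed in $\tM\setminus\partial U$, we get $\overline U=\tM$.

Thus $u$ is bounded below on $\tM$. Since $\gamma^*u=u\pm\log c_\gamma$, every $c_\gamma$ equals $1$, and $\theta$ is exact.
\end{proof}

\section{A volume identity on compact complex surfaces and applications}

In this section $n=2$, and we prove Theorem \ref{main} and Corollary \ref{cor}. The following identity is a localization formula of the type of \cite{DH82,BV82}. Although $K$ need not descend to $M$, the integrand below has a primitive that does.

\begin{thm}\label{volume}
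Let $(M,g,J)$ be a compact Hermitian surface with $J$-invariant Ricci curvature. Suppose that $Z$ is finite, possibly empty. Let $a_p,a_p,b_p,b_p$ be the eigenvalues of $\nabla\theta$ at $p\in Z$. Then
\begin{equation}\label{vol}
\Vol(M,g)=\frac{2\pi^2}{3}\sum_{p\in Z}\frac1{a_pb_p}.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{AG}, Section \ref{zeros} applies. At $p\in Z$ we have $\nabla\theta=f^{-1}\tilde\nabla^2f$, which is $J$-invariant and non-degenerate. Consider the $K$-invariant form of weight $0$
\[
\Phi=-\tfrac13f^{-3}\eta\wedge\tom-\tfrac16f^{-2}\eta\wedge d\eta .
\]
By \eqref{basic} and \eqref{eta},
\[
\iota_K\Phi=-\tfrac13f^{-3}(\tom+\eta\wedge df)-\tfrac16f^{-2}d\eta .
\]
Therefore
\[
\iota_Kd\Phi=-d\iota_K\Phi=-f^{-4}df\wedge\tom=\iota_K\big(f^{-4}\tom^{[2]}\big),
\]
and $d\Phi=dV_g$ on $M\setminus Z$. In terms of $\alpha=\eta/f=-(\theta\circ J)/|\theta|^2$,
\[
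\Phi=-\tfrac13\alpha\wedge\omega-\tfrac16\alpha\wedge d\alpha .
\]

Near $p$, take holomorphic coordinates $z_j=r_je^{\sqrt{-1}\vartheta_j}$ that are unitary at $p$ and diagonalize $\nabla\theta(p)$. Then $\alpha=\alpha_0+O(1)$ and $d\alpha=d\alpha_0+O(|z|^{-1})$, where
\[
\alpha_0=\frac{\nu}{a_p}\,d\vartheta_1+\frac{1-\nu}{b_p}\,d\vartheta_2,\qquad
\nu=\frac{a_p^2r_1^2}{a_p^2r_1^2+b_p^2r_2^2}.
\]
We have $\alpha_0\wedge d\alpha_0=(a_pb_p)^{-1}d\nu\wedge d\vartheta_1\wedge d\vartheta_2$. Its integral over $\{|z|=\eps\}$, oriented as the boundary of the ball, is $4\pi^2/(a_pb_p)$. All other terms in $\Phi$ are $O(|z|^{-2})$, so they contribute $O(\eps)$. Stokes' theorem on the complement of these balls gives \eqref{vol} as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part follows from \eqref{conf2}. Conversely, let $\Ric(g)$ be $J$-invariant, so that $g$ is lcK. Suppose that $\theta$ is not exact. By Lemma \ref{saddle}, every zero $p$ of $\theta$ has index $2$ and coindex $2$. Thus $Z$ is finite and $a_pb_p<0$ for all $p$. Then \eqref{vol} gives $\Vol(M,g)\le0$, which is absurd. Hence $\theta$ is exact, and $f$ and $\tg$ descend to $M$.
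\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, $K$ is a Killing field of $(M,g)$. Since $\Ric(g)\le0$, Bochner's theorem shows that $K$ is parallel. It vanishes at a maximum point of $f$, so $K=0$. Thus $f$ is constant and $g$ is K\"ahler.
\end{proof}

\section{Locally conformally K\"ahler manifolds in higher dimensions}\label{higher}

For $n\ge3$ the residues at saddle points can have either sign. To prove Theorem \ref{lck} we use positivity instead, through a partial Legendre transform as in Kiselman's minimum principle \cite{Kis78}. The argument is motivated by the concavity properties of Duistermaat--Heckman measures on K\"ahler manifolds \cite{Gra96}.

Assume, for a contradiction, that $\theta$ is not exact. Let $\phi_s$ be the flow of $-X$. It is holomorphic, and exists for $s\ge0$ as long as $f$ stays away from $0$. Let $W\subset\tM$ be the set of points whose trajectories converge to $Z$. By Lemma \ref{saddle}, $W$ has measure zero and $Z$ has real codimension at least $4$.

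All but countably many $t>0$ are regular values of $f$. For such $t$ and $x\in\{f>t\}$, let $s_t(x)\in(0,\infty]$ be the time at which $f(\phi_sx)$ reaches $t$. Define
\[
\psi_t(x)=\int_0^{s_t(x)}\big(f(\phi_sx)-t\big)\,ds .
\]

\begin{lemma}\label{legendre}
The function $\psi_t:\{f>t\}\to(0,\infty]$ is continuous, and is finite outside $W$. Where it is finite, it is smooth and satisfies
\[
X\psi_t=f-t,\qquad dd^c\psi_t\le\tom .
\]
Moreover $\gamma^*\psi_{c_\gamma t}=c_\gamma^2\psi_t$.
\end{lemma}

\begin{proof}
Put $F(x,s)=\int_0^s(f(\phi_rx)-t)\,dr$. If $s_t(x)=\infty$, then by \eqref{converge} the trajectory converges to a critical point, whose value exceeds $t$. So $x\in W$ and $F(x,s)\to\infty$ as $s\to\infty$. It follows that $\psi_t(x')\to\infty=\psi_t(x)$ as $x'\to x$.

The set $\{s_t<\infty\}$ is open, and $s_t$ is smooth there by the implicit function theorem. The identity $X\psi_t=f-t$ is immediate. By \eqref{basic},
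\[
d_xd_x^cF=\tom-\phi_s^*\tom .
\]
At $s=s_t(x)$ we have $\partial_sF=0$ and $ds_t=\phi_s^*(df/|\theta|^2)$, where $\phi_s^*$ is taken with $s$ frozen. Hence $d^c\psi_t=d_x^cF$, and by \eqref{eta},
\[
dd^c\psi_t=d_xd_x^cF+ds_t\wedge\phi_s^*d^cf=\tom-\phi_s^*(\tom-df\wedge\eta)\le\tom .
\]
The last assertion follows from $\gamma^*f=c_\gamma f$ and $\gamma\circ\phi_s=\phi_{c_\gamma s}\circ\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lck}]
We first truncate $\psi_t$ and average over $t$. Fix a smooth concave non-decreasing function $\mu$ with $\mu(r)=r$ on $[0,1]$ and $\mu$ constant on $[2,\infty]$. For $A\ge1$ set
\[
v_t=At^2\mu\big(\psi_t/(At^2)\big).
\]
By Lemma \ref{legendre}, $v_t$ is smooth on $\{f>t\}$, with $0\le v_t\le2At^2$ and $dd^cv_t\le\tom$. Taking the trace and applying Caccioppoli's inequality, we see that $dv_t$ is bounded in $L^2_{\rm loc}$, locally uniformly in $t$.

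Choose $0\le\chi\in C_c^\infty((2,3))$ with $\int\chi(r)\,dr/r=1$, and define
\[
\beta=\int_0^\infty\chi(f/t)\,d^cv_t\,\frac{dt}t .
\]
This is an $L^2_{\rm loc}$ form of weight $2$ on $\tM$. Since $d^cv_t(K)=Xv_t$, we have $\beta(K)=\lambda_Af$, where
\[
\lambda_A=\int_0^\infty\chi(f/t)\,\mu'\big(\psi_t/(At^2)\big)\Big(1-\frac tf\Big)\frac{dt}t\in[0,1]
\]
is a function on $M$. As $A\to\infty$, it converges almost everywhere to the constant
\[
\lambda=\int\chi(r)\Big(1-\frac1r\Big)\frac{dr}r>\frac12 .
\]

Next we pair with a test form. Outside $Z$, let
\[
\Omega=f^{-2n}df\wedge\eta\wedge\tom^{[n-2]},\qquad \Xi=f\eta\wedge d\Omega .
\]
The form $\Omega$ is positive, has weight $-2$, and is locally bounded near $Z$. Also $\tom\wedge\Omega=(n-1)dV_g$. Since $df\wedge\Omega=0$, the derivative of $\chi(f/t)$ does not contribute to $d\beta\wedge\Omega$. So $dd^cv_t\le\tom$ gives
\begin{equation}\label{ineq}
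d\beta\wedge\Omega\le(n-1)\,dV_g\qquad\text{as distributions on }M\setminus Z.
\end{equation}
We have $d\Omega=-f^{-2n}df\wedge d\eta\wedge\tom^{[n-2]}$, and so $\iota_Kd\Omega=0$. Contraction with $K$ now verifies the identities
\begin{equation}\label{xi}
\beta\wedge d\Omega=\lambda_A\Xi,\qquad \Xi=f^{1-2n}d\eta\wedge\tom^{[n-1]} .
\end{equation}
The form $\Xi$ has weight $0$ and is $O(|\theta|^{-2})$, so it is integrable on $M$.

Let $0\le\zeta_\eps\le1$ vanish within distance $\eps$ of $Z$, equal $1$ beyond distance $2\eps$, and satisfy $|d\zeta_\eps|\le C/\eps$. Since $\operatorname{codim}Z\ge4$, we have $\|d\zeta_\eps\|_{L^2}\to0$. Testing \eqref{ineq} against $\zeta_\eps$ gives
\[
(n-1)\Vol(M,g)\ge\int_M\beta\wedge d\zeta_\eps\wedge\Omega+\int_M\zeta_\eps\lambda_A\Xi .
\]
Let $\eps\to0$ and then $A\to\infty$. We obtain $(n-1)\Vol(M,g)\ge\lambda\int_M\Xi$.

On the other hand, \eqref{xi} gives
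\[
d\big(f^{1-2n}\eta\wedge\tom^{[n-1]}\big)=\Xi-(2n-1)\,dV_g .
\]
The form in parentheses has weight $0$ and is $O(|\theta|^{-1})$. It therefore contributes no boundary term along $Z$, and $\int_M\Xi=(2n-1)\Vol(M,g)$. We conclude that
\[
n-1\ge\lambda(2n-1)>n-\tfrac12,
\]
a contradiction. Thus $\theta$ is exact. The last assertion follows as in the proof of Corollary \ref{cor}.
\end{proof}

\section{Hermitian metrics with negative Ricci curvature}

In this section we prove Theorem \ref{negative}. Call a function $u$ \emph{$g$-admissible} if $\cR_g(u)>0$; see \eqref{conf}. We construct negatively Ricci curved metrics on a core, on a collar, and on the rest of the manifold. They are joined by a regularized maximum of their conformal factors.

\begin{lemma}\label{max}
There is a smooth function $\mathsf m$ on $\mathbb R^2$, equal to $\max(x_1,x_2)$ when $|x_1-x_2|\ge1$, such that $\mathsf m(u_1,u_2)$ is $g$-admissible whenever $u_1$ and $u_2$ are.
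\end{lemma}

\begin{proof}
Let $\sigma(v)=\big(1+e^{-qv/(1-v^2)}\big)^{-1}$ for $|v|<1$, extended by $0$ for $v\le-1$ and by $1$ for $v\ge1$. Then $\sigma$ is smooth, $\sigma(v)+\sigma(-v)=1$, and $\sigma'\ge q\sigma(1-\sigma)$. Put
\[
\mathsf m(x_1,x_2)=x_2+\int_{-1}^{x_1-x_2}\sigma(v)\,dv .
\]
With $v=u_1-u_2$, formula \eqref{conf} gives
\begin{align*}
\cR_g(\mathsf m(u_1,u_2))={}&\sigma\cR_g(u_1)+(1-\sigma)\cR_g(u_2)+\sigma'\big(q\,dv\otimes dv+|dv|^2g\big)\\
&-q\sigma(1-\sigma)\big(|dv|^2g-dv\otimes dv\big).
\end{align*}
The sum of the last two terms is non-negative.
\end{proof}

The next lemma is known \cite{GSW11}. The short proof is the one in \cite{Yuan22}.

\begin{lemma}\label{outer}
Let $(M,g)$ be compact and $O\subset M$ a non-empty open set. Then some $u\in C^\infty(M)$ is $g$-admissible on $M\setminus O$.
\end{lemma}

\begin{proof}
Take a Morse function $w\ge0$ and move its critical points into $O$ by a diffeomorphism. On $M\setminus O$, for $A\ge1$, \eqref{conf} gives
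\[
\cR_g(e^{Aw})\ge e^{Aw}\big(A^2|dw|^2-CA\big)g-Cg .
\]
This is positive for large $A$.
\end{proof}

The core is a compact part of the domain $Y=(\C\setminus\{0,1\})^n\subset\C^n$.

\begin{lemma}\label{core}
There are a Hermitian metric $g_Y$ on $Y$ with $\Ric(g_Y)<0$, a smooth proper function $\tau:Y\to[0,\infty)$, and constants $\eps>0$ and $\tau_0>\min\tau$ with the following property. On $\{\tau\ge\tau_0\}$ we have $g_Y=e^{2u_0}g_1$, where
\begin{enumerate}
\item $|d\tau|_{g_1}=1$;
\item $\Ric(g_1)$, $\nabla^jd\tau$ and $\nabla^jJ$ for $j\le2$ are bounded with respect to $g_1$;
\item $u_0+\eps e^\tau$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\C\setminus\{0,1\}$ its complete hyperbolic metric, and let $h$ be the product metric on $Y$. Then $\Ric(h)=-h$. Each of the three cusps has the form $ds^2+e^{-2s}d\vartheta^2$ with $s\to\infty$.

Let $\kappa=1/(q+1)$. Choose a smooth function $\rho\ge1$ on $\C\setminus\{0,1\}$ that equals $e^{\kappa s}$ far out in each cusp. There
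\[
\nabla^2\rho=\kappa\rho\,(\kappa\,ds^2-e^{-2s}d\vartheta^2),\qquad \Delta\rho=\kappa(\kappa-1)\rho .
\]
Let $\rho_i=\rho(z_i)$. When $z_i$ is far out in a cusp,
\[
q\nabla^2\rho_i+(\Delta\rho_i)h\le\kappa\rho_i(q\kappa+\kappa-1)h=0 .
\]
For the remaining $z_i$, which form a compact set, the left side is at most $Ch$. With $P=\sum_i\rho_i$, \eqref{conf} gives $\cR_h(-\eps P)\ge(1-nC\eps)h$. So $g_Y=e^{-2\eps P}h$ has negative Ricci curvature for small $\eps>0$.

Put $\tau=\log P$. Since $|\nabla^j\rho|\le C_j\rho$, all covariant derivatives of $\tau$ of positive order are $h$-bounded. When $\tau$ is large, the largest $\rho_i$ is at least $P/n$ and its variable $z_i$ is far out in a cusp. Hence $|d\tau|_h\ge\kappa/n$. Then
\[
g_1=|d\tau|_h^2\,h,\qquad u_0=-\eps e^\tau-\log|d\tau|_h
\]
have the required properties.
\end{proof}

For $R\ge\tau_0$ put $t=R-\tau$, so that $t$ increases towards the core. On the compact collar $\{-1\le t\le0\}$ write
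\[
g_V=dt^2+(d^ct)^2,\qquad g_H=g_1-g_V .
\]
For any functions $a(t)$ and $b(t)$, the metric
\[
G=e^{2a(t)}g_V+e^{2b(t)}g_H
\]
is Hermitian, and it is conformal to $g_1$ where $a=b$. The next lemma lets $a-b$ oscillate in order to produce an arbitrarily large drop of the conformal factor within this fixed collar.

\begin{lemma}\label{collar}
There is $t_1\in(-1,0)$ with the following property. For every $R\ge\tau_0$ and $L>0$, there are numbers $-1\le t_3<t_2<t_1$ and smooth functions $a,b$ on $[t_3,0]$ such that
\begin{enumerate}
\item $\Ric(G)<0$ on $\{t_3\le t\le0\}$;
\item $a=b$ on $[t_3,t_2]$ and on $[t_1,0]$;
\item $b(0)-b(t_1)=1$ and $b(t_2)-b(t_3)=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the functions.} Let $y_0\not\equiv0$ be a smooth $1$-periodic function with mean zero that vanishes near the integers. We take $y_0$ small in $C^1$, as specified in Step 2, and in particular $|y_0|\le\frac12$. The function $y\mapsto qy/(q+1+y)$ is strictly concave, so Jensen's inequality gives
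\begin{equation}\label{delta}
\delta:=-\frac12\int_0^1\frac{qy_0}{q+1+y_0}>0 .
\end{equation}

Choose an integer $N\ge3L+2$. We use $b\in[-N-L,0]$ as the independent variable and denote $d/db$ by a dot. Let $y=y_0$ on $[-N,-1]$ and $y=0$ elsewhere. For a large constant $B_0$, define $a$, $B=e^\ell$ and $t$ by
\begin{equation}\label{ode}
\dot a=1+y,\qquad \dot\ell=\frac{qy-\dot y}{q+1+y}+\delta,\qquad \dot t=\frac1B,
\end{equation}
with $a=t=0$ and $B=B_0$ at $b=0$. Let $t_1,t_2,t_3$ be the values of $t$ at $b=-1,-N,-N-L$. Then (2) and (3) hold, and $|a-b|\le1$. The number $t_1$ depends only on $\delta$ and $B_0$.

By \eqref{delta}, $\dot\ell$ has mean $-\delta$ over each period in $[-N,-1]$. Thus
\[
\ell=\log B_0+\delta|b|+O(1)\qquad\text{on }[-N,0].
\]
On $[-N-L,-N]$ we have $\dot\ell=\delta$, so $\ell=\log B_0+\delta(2N-|b|)+O(1)$ there. Since $L\le N/3$, it follows that
\begin{equation}\label{large}
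B\ge c_0B_0e^{\delta|b|/2}\qquad\text{on }[-N-L,0],
\end{equation}
where $c_0>0$ depends only on $y_0$. If $B_0\ge2/(c_0\delta)$, then $t_3\ge-1$.

\emph{Step 2: the flat model.} Suppose first that $g_1$ is Euclidean and $t$ is linear. Then $G$ is a doubly warped product. With primes denoting $d/dt$,
\[
-\Ric(G)=E_1\,dt^2+E_2\,(d^ct)^2+e^{2(b-a)}E_3\,g_H,
\]
where
\[
E_1=a''+q(b''+b'^2-a'b'),\qquad E_2=a''+qa'b',\qquad E_3=b''+qb'^2 .
\]
We have $b'=B$, $a'=(1+y)B$, $b''=\dot\ell B^2$ and $a''=(\dot y+(1+y)\dot\ell)B^2$. By \eqref{ode},
\[
E_1=\delta(q+1+y)B^2,\qquad E_2=\big(\dot y+(1+y)(q+\dot\ell)\big)B^2,\qquad E_3=(q+\dot\ell)B^2 .
\]
As $\|y_0\|_{C^1}\to0$, both $E_2/B^2$ and $E_3/B^2$ tend uniformly to $q$. Fix $y_0$ so that both are at least $1$. In the model we then have $-\Ric(G)\ge c_1B^2g_1$, with $c_1>0$ depending only on $y_0$ and $n$.

\emph{Step 3: the error.} Return to the actual collar, with $\nabla$ the Levi-Civita connection of $g_1$. For any metric $G$,
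\begin{equation}\label{schematic}
\Ric(G)=\Ric(g_1)+G^{-1}*\nabla^2G+G^{-1}*G^{-1}*\nabla G*\nabla G,
\end{equation}
where $*$ denotes universal linear combinations of contractions. Take $B_0$ so large that $B\ge1$.

Fix a point. Multiplying $G$ by a constant does not change $\Ric(G)$, so we may assume $b=0$ at this point. There $G$ and $G^{-1}$ are bounded, and $|a'|+|b'|\le3B$. By Lemma \ref{core}(2),
\begin{align*}
\nabla G&=dt\otimes\big((e^{2a})'g_V+(e^{2b})'g_H\big)+O(1),\\
\nabla^2G&=dt\otimes dt\otimes\big((e^{2a})''g_V+(e^{2b})''g_H\big)+O(B).
\end{align*}
The displayed terms are exactly those of the flat model. By \eqref{schematic}, $\Ric(G)$ differs from its model value by $O(B)$. Hence
\[
-\Ric(G)\ge(c_1B^2-C_1B)\,g_1,
\]
with $C_1$ independent of $R$, $L$, $N$ and $B_0$. By \eqref{large}, a single large choice of $B_0$ makes this positive for all $R$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
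Let $(M,J)$ be a compact complex manifold, and let $t_1$ be as in Lemma \ref{collar}. Since $u_0=-\eps e^{R-t}+O(1)$, we can fix $R\ge\tau_0$ so large that
\begin{equation}\label{drop}
\min_{\{t=0\}}u_0-\max_{\{t=t_1\}}u_0\ge5 .
\end{equation}

The set $\{\tau\le R+2\}$ is compact in $\C^n$. After a homothety we regard it as a subset of a holomorphic coordinate ball in $M$. By a partition of unity, there is a Hermitian metric $g_0$ on $M$ that equals $g_1$ on $\{-1\le t\le0\}$. Lemma \ref{outer} provides $u_\infty\in C^\infty(M)$ that is $g_0$-admissible outside $\{t>0\}$. Now apply Lemma \ref{collar} with
\[
L=\max_Mu_\infty-\min_Mu_\infty+4 .
\]

Add the same constant to $a$ and $b$ so that $b(0)=\min_{\{t=0\}}u_0-2$. By \eqref{drop},
\[
u_0\ge b+2\ \text{ on }\{t=0\},\qquad b\ge u_0+2\ \text{ on }\{t=t_1\}.
\]
By the choice of $L$, we can add a constant to $u_\infty$ so that
\[
b(t_3)+2\le u_\infty\le b(t_2)-2\qquad\text{on }M .
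\]
Define
\[
g=\begin{cases}
g_Y&\text{on }\{t\ge0\},\\
e^{2\mathsf m(u_0,\,b)}g_1&\text{on }\{t_1\le t\le0\},\\
G&\text{on }\{t_2\le t\le t_1\},\\
e^{2\mathsf m(b,\,u_\infty)}g_1&\text{on }\{t_3\le t\le t_2\},\\
e^{2u_\infty}g_0&\text{on the rest of }M.
\end{cases}
\]
The inequalities above show that $\mathsf m$ selects the adjacent piece near each of the four interfaces. So $g$ is a smooth Hermitian metric. On the second and fourth regions $G=e^{2b}g_1$, so $b$ is $g_1$-admissible there. Lemmas \ref{max}--\ref{collar} now give $\Ric(g)<0$ everywhere.
\end{proof}

\section{More applications and examples}

We first determine the complex surfaces to which Theorem \ref{yang} and Corollary \ref{cor} can apply.

\begin{cor}
A compact complex surface admits a Hermitian metric with $J$-invariant, non-positive Ricci curvature if and only if it is a K\"ahler surface with nef canonical bundle.
\end{cor}

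\begin{proof}
Such a metric is K\"ahler by Corollary \ref{cor}, so the canonical bundle is semi-positive. Conversely, a nef canonical bundle on a compact K\"ahler surface is semi-ample \cite{BHPV}. So $2\pi c_1(M)$ has a non-positive representative, which is the Ricci form of a K\"ahler metric by Yau's theorem \cite{Yau78}.
\end{proof}

The sign condition in Theorem \ref{lck} can also be replaced by a condition on the complex manifold; compare \cite[\S5]{LeB15}.

\begin{cor}
Let $(M,g,J)$ be a compact Hermitian surface, or a compact lcK manifold, with $J$-invariant Ricci curvature. If its Kodaira dimension is non-negative, then $g$ is K\"ahler.
\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{lck}, $f$ and $X$ are defined on $M$. For some $k\geq1$ there is a non-zero section $\sigma$ of the $k$-th power of the canonical bundle, and we may take it to be an eigenvector of $\mathcal L_X$. The flow of $X$ multiplies the measure $|\sigma|^{2/k}$ by constants and preserves its total mass, so it preserves the measure. Hence $\int_M(Xf)\,|\sigma|^{2/k}=0$. Since $Xf=|\theta|^2$, we get $\theta=0$.
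\end{proof}

Two known metrics show that the remaining hypotheses are needed.

\begin{example}\label{inoue}
An Inoue surface of type $S_M$ is a compact quotient of $\mathbb H\times\C$ with $b_1=1$. In the coordinates $(x+\sqrt{-1}\,e^t,z)$, Tricerri's Hermitian metric \cite{Tri82} is
\[
g=dt^2+e^{-2t}dx^2+e^t|dz|^2 .
\]
The warping exponents $-1,\frac12,\frac12$ sum to zero, so $\Ric(g)=-\frac32dt^2$. Thus $g$ satisfies (1) and (2) of Theorem \ref{yang}, although the surface has no K\"ahler metric.
\end{example}

\begin{example}\label{tori}
For each $n\ge3$ there are flat real $2n$-tori with compatible complex structures for which the flat metric is not K\"ahler \cite{BSV11}. Their Ricci curvature vanishes. So Theorem \ref{lck} fails for general Hermitian manifolds of dimension $n\ge3$.
\end{example}

\begin{remark}
We do not prescribe the scalar curvature in Theorem \ref{negative}, and the Ricci curvature in Example \ref{inoue} is only semi-definite. We do not know whether a non-K\"ahler compact surface can carry a Hermitian metric with both $\Ric<0$ and constant scalar curvature.
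\end{remark}

\end{document}
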